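\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{On graceful graphs of maximum degree two and $1$-rotational solutions to the Oberwolfach problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zillion graph is a disjoint union of cycles and one path. We show that a zillion graph with $\omega$ odd cycles and order at least $C(\omega+1)^2$ is graceful, unless its path is a single vertex and Rosa's parity condition fails. By a bound of Kotzig, this is best possible up to the constant $C$. It settles three conjectures of Burgess, Danziger and Traetta, and it applies to $2$-regular graphs. We also determine which large zillion graphs, and hence which large $2$-regular graphs, have an $\alpha$-labeling.

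Furthermore, we characterize the $2$-regular graphs $F$ of large odd order for which the Oberwolfach problem $OP(F)$ has a $1$-rotational solution over the cyclic group. We show that the two-fold problem has such a solution for every large $F$. None of these results assumes a long cycle or a long path.
\end{abstract}

\section{Introduction}

Given a list $L$ of integers greater than $2$, we write $[L]$ for the $2$-regular graph with these cycle lengths, and $[L\mid m]$ for the disjoint union of $[L]$ and a path with $m\geq0$ edges. Following Burgess, Danziger and Traetta \cite{BDT}, we call $[L\mid m]$ a \emph{zillion graph}.

A \emph{graceful labeling} of a graph with $n-1$ edges assigns distinct integers from $\{0,\dots,n-1\}$ to the vertices so that the edges have differences $1,\dots,n-1$. It is an \emph{$\alpha$-labeling} if some threshold separates the two ends of every edge. A graceful graph of maximum degree two is either $2$-regular or a zillion graph, and labeling $[L]$ amounts to labeling $[L\mid0]$.

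Two obstructions are classical. If $[L\mid 0]$ is graceful, then its order is $0$ or $1$ modulo $4$ (Rosa \cite{Ro}). A graceful zillion graph with $\omega$ odd cycles has at least $\omega(\omega+2)$ edges (Kotzig \cite{Ko}; see \cite{BDT} for $m\geq1$).

Sufficient conditions have been much more restrictive. They cover one or two cycles \cite{Ro,AK96}, unions of $4$-cycles \cite{AK94}, one cycle and a path \cite{Tr13}, and further special families (see \cite{Es,Ga}). For an arbitrary list $L$, it is shown in \cite{BDT} that $[L\mid m]$ is graceful once $m$ exceeds a bound which depends on the cycle lengths and is exponential in $\omega$. Conjectures 1.5--1.7 of \cite{BDT} predict that much less is needed. The first asks for a polynomial bound on $m$. The second asks for a bound on $m$ quadratic in the number of cycles, and linear in the bipartite case. The third asks for a bound on the size alone, quadratic in $\omega$ and linear in the number of even cycles.

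Our first main result is stronger than all three, since the even cycles play no role in it.

\begin{thm}\label{mainGL}
There is a constant $C$ with the following property. A zillion graph $[L\mid m]$ with $\omega$ odd cycles and order $n\geq C(\omega+1)^2$ is graceful if and only if $m\geq1$ or $n\equiv0,1\pmod4$.
\end{thm}

Rosa's exception has to be added to the third conjecture, and Kotzig's bound shows that only the value of $C$ can be improved. In the bipartite case we obtain more.

\begin{thm}\label{mainAL}
A bipartite zillion graph $[L\mid m]$ of sufficiently large order $n$ has an $\alpha$-labeling if and only if $m\geq1$ or $n\equiv1\pmod4$. In particular, a large bipartite $2$-regular graph has an $\alpha$-labeling if and only if its size is divisible by $4$.
\end{thm}

Zillion graphs were introduced to attack the \emph{Oberwolfach problem} $OP(F)$, which asks for a decomposition of $K_v$ into copies of a $2$-regular graph $F$ of odd order $v$. In the variants $OP^-(F)$, $OP^+(F)$ and $OP(2,F)$, a $1$-factor is removed from $K_v$, a $1$-factor is added, or every edge is doubled. A solution is \emph{regular}, \emph{$1$-rotational} or \emph{$2$-pyramidal} over a group if that group preserves it, fixes $0$, $1$ or $2$ vertices respectively, and is sharply transitive on the rest.

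Solutions to $OP(F)$ exist for all large orders \cite{GJKKO,KS}, but those proofs give no symmetry. Buratti and Rinaldi \cite{BR} showed that a $1$-rotational solution forces $F$ to be \emph{single-flip}. For odd order, this means that exactly one odd cycle length, denoted by $\ell_\infty$, occurs an odd number of times. For even order, it means that $F$ has an even cycle and every odd length occurs an even number of times. A further parity condition is necessary when $\ell_\infty=3$ (see \cite{SDTBD}).

Using the doubling construction of \cite{BT}, symmetric solutions are built in \cite{BDT} for single-flip graphs with one very long cycle; see \cite{Tr24} for an extension to other graphs, without the symmetry. For large orders we remove the long cycle altogether.

\begin{thm}\label{mainOP}
Let $F$ be a $2$-regular graph of sufficiently large order $2n+1$, with $r$ even cycles. Then $OP(F)$ has a $1$-rotational solution over $\Z_{2n}$ if and only if $F$ is single-flip and either $\ell_\infty\geq5$ or $rn\equiv\lfloor n/2\rfloor\pmod2$.
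\end{thm}

\begin{thm}\label{mainOP2}
Let $F$ be a $2$-regular graph of sufficiently large order.
\begin{enumerate}
\item $OP(2,F)$ has a $1$-rotational solution.
\item If $F$ is single-flip of even order, then $OP^+(F)$ has a regular solution. If, in addition, $F$ has an even cycle of length at least $6$, then $OP^-(F)$ has a $2$-pyramidal solution.
\end{enumerate}
\end{thm}

Unlike those of \cite{BDT}, our proofs are probabilistic, and we do not compute the constants. We use Kahn's matching theorem \cite{Ka} and Montgomery's distributive absorption \cite{Mo}. The idea of absorbing pairs $\{x,-x\}$, and of reducing a zero-sum remainder to such pairs, comes from M\"uyesser and Pokrovskiy \cite{MP}; see \cite{Mu,MP2} for other exact labeling theorems in groups. Probabilistic methods have given approximately graceful labelings of trees \cite{AAGH,LPW}. The obstacle to exactness over the integers is that the largest differences leave almost no freedom. We cover them explicitly, and then pass through a chain of regions, of growing width, in each of which absorption is possible.

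Section 2 collects the tools. In Section 3 we label one region exactly, and in Section 4 we start and extend the chain. Theorems \ref{mainGL} and \ref{mainAL} are proved in Section 5. Theorems \ref{mainOP} and \ref{mainOP2} are proved in Section 6, which depends only on Section 2. We close with some open questions.

\section{Preliminaries}

We write $a\ll b$ when $a$ is sufficiently small in terms of $b$, and $x_+=\max(x,0)$. Rounding is ignored where it does not matter. We quote two results.

\begin{thm}[Kahn {\cite[Theorem 1.2]{Ka}}]\label{kahn}
Let $\xi\ll\eps,1/k$. Suppose that a hypergraph with edges of size at most $k$ has a fractional matching of total weight $W$, in which the edges through any two vertices have total weight at most $\xi$. Then it has a matching of size at least $(1-\eps)W$.
\end{thm}

\begin{lem}[Montgomery \cite{Mo}]\label{template}
Let $p$ be large and $0\leq b\leq p$. There is a bipartite graph of maximum degree at most $100$, with parts $A$ and $B\cup R$, where $|A|=3p$, $|B|=2p$ and $|R|=p+b$, which has a perfect matching after the deletion of any $b$ vertices of $R$.
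\end{lem}

The lemma is usually stated for $b=p$; the general case follows by deleting vertices of $R$.

\subsection{Two kinds of labelings}

In the \emph{sum setting}, a graph has a given bipartition $V_1,V_2$, and $\Omega_0,\Omega_1,\Omega_2$ are disjoint copies of $\Z$. A vertex of $V_i$ with value $x$ uses the \emph{label} $x\in\Omega_i$. An edge uses the \emph{sum} of the values of its ends, regarded as a member of $\Omega_0$. A \emph{token} is a pair $[x]=\{x,-x\}\subset\Omega_i$ with $x\neq0$.

In the \emph{cyclic setting}, values lie in $\Z_{2n}$. A vertex with value $x$ uses the \emph{point} $x\bmod n$. An edge whose ends differ by $d$ uses the \emph{length} $\pm d$, and we require $d\neq0,n$. Thus there are $n$ points and $n-1$ lengths. Here we put $t=n$.

Labels, sums, points and lengths are all called \emph{elements}. A labeling is \emph{proper} if it uses no element twice. A \emph{form} is a map sending $z$ to the element $\pm z+c$ of a specified kind. Two forms of the same kind are \emph{related} if they are identically equal or, in the sum setting, identically opposite.

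\subsection{Boxes and colorings}

Let $3t\leq a\leq10t$. Let $f_0$ be the indicator function of $[-2a,2a]$, and put
\[
f_1(x)=f_2(x)=\min\{1,(a+t-|x|)_+/2t\}.
\]
These functions have masses $n_0=4a$ and $n_1=n_2=2a$. If $(u,w)$ is uniform on the rectangle
\[
\Pi=\{(u,w): |u+w|\leq2a,\ |u-w|\leq2t\},
\]
then $u+w$, $u$ and $w$ have densities $f_0/n_0$, $f_1/n_1$ and $f_2/n_2$. We call these the three \emph{marginals}. Let $D(\lambda)$ consist of the labels with $|x|\leq\lambda(a+t)$ and the sums with $|s|\leq2\lambda a$.

\begin{defn}\label{box}
Sets $X_i\subset\Omega_i\cap D(1.01)$, for $i=0,1,2$, form an \emph{$\eta$-box of width $t$} if the following hold for every interval $I$.
\begin{enumerate}
\item $X_0$ differs from $[-2a,2a]$ in at most $\eta t$ elements.
\item $|X_i\cap I|=\sum_{z\in I}f_i(z)\pm\eta t$ for $i=1,2$.
\item If $s\in X_0$ and $|2z-s|\leq3t$ on $I$, then the number of $z\in I\cap X_1$ with $s-z\in X_2$ is $\sum_{z\in I}f_1(z)f_2(s-z)\pm\eta t$.
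\end{enumerate}
\end{defn}

We will color the elements with a bounded number of colors, where color $c$ has a prescribed \emph{density} $\pi^c\geq 0$. In a box, the densities are even functions adding up to $f_i$ on $\Omega_i$, and only the elements of the box with $f_i>0$ are colored. In the cyclic setting they are constants adding up to $1$. Let $w_c$ equal $1/\pi^c$ on the elements of color $c$, and $0$ elsewhere.

\begin{lem}\label{coloring}
Let $1/t\ll\eta\ll\delta$. In an $\eta$-box, or in the cyclic setting, there is a coloring such that
\begin{equation}\label{count}
\sum_{z\in I}\prod_{j}w_{c_j}(\phi_j(z))=|I|\pm\sqrt\eta\,t
\end{equation}
for all systems of at most $200$ pairwise unrelated forms $\phi_j$, and colors $c_j$, with $\pi^{c_j}\geq\delta$ on $\phi_j(I)$.

In the cyclic setting, $I$ is $\Z_{2n}$ or its even or odd half. In a box, $I$ is an interval, and the forms giving labels must either stay in $[-2t,2t]$, or be a single form, or be a pair $z,s-z$ as in Definition \ref{box}(3). Opposite elements of the box have the same color.
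\end{lem}
\begin{proof}
In a box, give each token and each zero the color $c$ independently with probability $\pi^c/f_i$. The forms lie in distinct tokens for all but $O(1)$ values of $z$. By Definition \ref{box} and summation by parts, the left side of \eqref{count} has mean $|I|+O_\delta(\eta t)$. Recoloring one token changes it by $O_\delta(1)$. McDiarmid's inequality and a union bound over polynomially many systems complete the proof. In the cyclic setting, color the elements independently and argue in the same way.
\end{proof}

Suppose that $|I|=\Omega(t)$ and that a color has density at least $\gamma\gg\delta$ on the values of the forms. By \eqref{count}, at least $\gamma^{200}|I|/2$ values of $z$ send every form to that color. If only $\tau t$ elements of the color have been touched, where $\tau\ll\gamma$, we can therefore make all the new elements distinct and untouched. We call this a \emph{greedy} choice. In $[-2t,2t]$ we may require whole tokens to be available. For example, a vertex can be labeled greedily after its neighbors, since their values are distinct.

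\subsection{Labeling almost everything}

Let $F$ have maximum degree two and $O(t)$ vertices, and let $1/t\ll1/K\ll1$. Let $Y$ be a set of at most $t/K^2$ vertices containing those of degree less than two.

Cut the long components of $F-Y$, discard its short paths, and group what remains. This gives a set $Z\supseteq Y$ of $O(t/K)$ vertices and a partition of $F-Z$ into \emph{pieces}. Each piece has between $K$ and $2K$ vertices, and is a union of cycles and of paths of even order between $K/4$ and $K$. The ends of these paths are its \emph{boundary}. After moving boundedly many pieces to $Z$, we can pair the pieces into isomorphic \emph{twins}, respecting the bipartition if there is one.

A \emph{cherry} is a non-boundary vertex, its \emph{center}, together with its two neighbors, which must also lie off the boundary. The cherries we use are always disjoint, with no edge between two of them. Each piece contains $K/100$ such cherries, and in the bipartite case this many centered in each part.

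A \emph{task} is a piece in which some cherries carry a \emph{pin}: a value prescribed for the center, or for one of the two edges at the center. The other vertices of the piece, apart from these centers, are \emph{free}. A \emph{plan} labels the free vertices independently and uniformly from given \emph{windows}, and this determines the centers.

In the cyclic setting every window is $\Z_{2n}$. In a box, windows are intervals of length at least $\rho t$, and for a task without pins they may be chosen at random. A plan is \emph{admissible} for a color if that color has density at least $\delta$ at every element the plan can use, other than pins. In a box we also require that tasks with pins have labels in $[-2t,2t]$, and that adjacent labels in the other tasks differ by at most $3t$.

\begin{lem}\label{nibble}
Let $1/t\ll\eta\ll\rho,\delta,\eps,1/K$, and fix a color $c$ of a coloring from Lemma \ref{coloring}, with $w=w_c$. Let $\cJ$ be a family of $\Theta(t/K)$ tasks with admissible plans, whose pins are distinct elements not of color $c$. Let $\ell(x)$ be the expected number of times that the plans use $x$, other than as a pin. Suppose that
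\[
\sum_{x:\ w(x)\ell(x)>1+\eps}w(x)\ell(x)\leq\eps|\cJ|.
\]
Then all but $5\eps|\cJ|$ of the tasks have a simultaneous proper labeling using only their pins and elements of color $c$.
\end{lem}
\begin{proof}
Here $o(1)$ tends to zero with $\eta$, and implied constants may depend on the other parameters. Weight each proper labeling of a task by its probability times the product of $w$ over the elements it uses, pins excepted.

Fix the windows, and sum over the values of the free vertices one at a time, starting with those on pinned edges. At each stage the new elements are given by unrelated forms, and only $O(1)$ values violate properness. By \eqref{count}, each task has total weight $1+o(1)$.

Now prescribe the value $x$ of an unpinned vertex or edge $\xi$, and repeat the computation starting from $\xi$. This may force one other element $\pm x+c_\xi$, where $\pm c_\xi$ is the value of a pin. It happens for three kinds of pairs: a neighbor of a pinned center and the edge joining them, the two ends of a pinned edge, and the two other edges of a triangle with a pinned edge. For all but $O(1)$ values of $x$, the remaining forms are again unrelated. The resulting weight is then
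\[
w(x)\,w(\pm x+c_\xi)\,\bigl(p_\xi(x)+o(1/t)\bigr),
\]
where $p_\xi$ is the planned distribution of $\xi$, and the middle factor is absent if nothing is forced. For the exceptional values the weight is $O(1/t)$.

The middle factors average out. Group the $\xi$ by the sign and by the kinds of the two elements, and for each group expand
\[
\sum_x\Bigl(\sum_\xi p_\xi(x)\bigl(w(\pm x+c_\xi)-1\bigr)\Bigr)^2 .
\]
Since pins are distinct, the form of each $\xi$ is related to only $O(1)$ others. Every unrelated pair contributes $o(1/t)$, by \eqref{count} and summation by parts. So the sum is $o(t)$. By the Cauchy--Schwarz inequality, the total weight through $x$ equals $w(x)\ell(x)$ up to errors whose absolute values add up to $o(t)$.

The total weight through two given elements is $O(1/t)$. Indeed, two vertices or edges which do not force each other take given values with probability $O(1/t^2)$. If they do force each other, the two elements determine the pin up to $O(1)$ choices. The weight through a given task and a given element is also $O(1/t)$.

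Regard each labeling as a hyperedge consisting of its task and its elements. Delete those containing an element of total weight above $1+2\eps$; this loses weight at most $\eps|\cJ|+o(t)$. Divide the weights by $1+2\eps$ and apply Theorem \ref{kahn}.
\end{proof}

\section{Labeling a box}

In this section we work in the sum setting, and show that counting and one linear equation are the only obstacles to filling a box.

\begin{thm}\label{boxthm}
Let $1/t\ll\eta\ll1$, and let $(X_0,X_1,X_2)$ be an $\eta$-box of width $t$. Let $F$ be a bipartite graph of maximum degree two. Let $Y$ be an independent set of at most $\eta t$ \emph{roots}, containing all vertices of degree less than two. Suppose that the roots have distinct labels $x(y)\in D(1.01)\setminus(X_1\cup X_2)$, that $|V_i\setminus Y|=|X_i|$ and $|E(F)|=|X_0|$, and that
\begin{equation}\label{moment}
2\sum X_1+2\sum X_2+\sum_{y\in Y}\deg(y)x(y)=\sum X_0 .
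\end{equation}
Then the other vertices can be labeled so that they and the edges use exactly $X_0\cup X_1\cup X_2$.
\end{thm}

\subsection{Switchers and absorbers}

Put $q=10^{-8}t$, and call a label \emph{small} if its absolute value is at most $q/10^4$. A set $L$ of elements is \emph{balanced} if each $L_i=L\cap\Omega_i$ has even size and $2\sum L_1+2\sum L_2=\sum L_0$. A family of twin pairs is \emph{prepared} if its boundary vertices have small labels, opposite on corresponding vertices, and nothing else in it is labeled.

In the next three lemmas we fix $M\in[q,10^4q]$ and a color of density $\gamma$ on $[-100M,100M]$. Every parameter $z$ is chosen greedily with $|z|\leq M$, so that the new elements lie in distinct untouched tokens of this color. Those tokens then count as touched. All elements that arise have absolute value at most $100M$.

\begin{lem}\label{triples}
Let $s_i,s_i'$ ($i\in\Z_3$) be sums of absolute value at most $3M$, with $\sum s_i=\sum s_i'$ and $s_i'\notin\{s_i,s_{i+1}\}$. We can label the neighbors in three cherries so that the centers can be labeled in two ways. The first uses $s_1,s_2,s_3$, the second uses $s'_1,s'_2,s'_3$, and all other elements used are the same.
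\end{lem}
\begin{proof}
Put $a_1=z$ and $a_{i+1}=a_i+s_i'-s_i$. Give one neighbor in the $i$th cherry the label $s_i-a_i=s_i'-a_{i+1}$. The hypotheses make these six forms unrelated. With a second parameter $z'$, give the other neighbor the label $z'+a_{i+2}$. The $i$th center receives $a_i$ in the first labeling and $a_{i+1}$ in the second. In both, the edges to the second neighbors use the three sums $z'+a_i+a_j$ with $i\neq j$.
\end{proof}

A \emph{switcher} for two tokens of the same $\Omega_i$ is a set of cherries, with labeled neighbors, which can use either token together with a fixed set of elements.

For sums $[s],[s']$, apply Lemma \ref{triples} to $(s,z,-s)$ and $(s',-s',z)$. For labels $[x],[x']$, take two cherries. Give a neighbor in the first the label $z$ and a neighbor in the second the label $z+x+x'$, and repeat with a new parameter for the other two neighbors. The centers $(x,-x)$ and $(x',-x')$ then produce the same sums.

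A \emph{chain} on $k$ tokens consists of $k-1$ switchers, one for each two consecutive tokens. It can use all of the tokens except any prescribed one.

\begin{lem}\label{absorber}
Let $\cA$ be a prepared family with $\tau t$ vertices, where $\gamma^*\ll\tau\ll\gamma$. For $i=0,1,2$, let $R_i$ be a large set of at most $\gamma^*t$ tokens in $\Omega_i\cap[-M,M]$, of another color, and let $0\leq b_i\leq|R_i|/2$. We can label $\cA$, except for the centers of some cherries, and reserve a balanced set $T$ with the following property. After any $b_i$ tokens are removed from each $R_i$, the labeling can be completed so that $\cA$ uses exactly $T$ and the remaining tokens.
\end{lem}
\begin{proof}
We first build a \emph{hub}, which uses any one of $k\leq100$ given tokens together with a fixed set. Take two cherries, with neighbors labeled $z_1,z_2$ and $-z_1,-z_2$. Labeling the centers $x_j$ and $-x_j$ uses the row of tokens
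\[
[x_j],\qquad[x_j+z_1],\qquad[x_j+z_2].
\]
If the given tokens are labels, they form the first column of this array. If they are sums $[s_j]$, put $x_j=s_j-z_1$, so that they form the second column. Choose $z_1$ and then $z_2$ greedily, and put a chain on each of the other two columns. Whichever row is selected, the chains use the rest of those columns.

Apply Lemma \ref{template} with $R=R_i$ and $b=b_i$, taking for $B$ a set of untouched tokens in $\Omega_i\cap[-M,M]$. For each vertex of $A$ build a hub on its neighbors. This takes $O(\gamma^*t)$ cherries. Label the rest of $\cA$ greedily. The perfect matchings of Lemma \ref{template} give the required completions.

In any completion, $\cA$ has an even number of vertices in each part and an even number of edges. The total of its sums is twice the total of its labels, because the boundary terms cancel between twins. Tokens affect neither property, so $T$ is balanced.
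\end{proof}

\begin{lem}\label{symmetric}
Let $\cA$ be a prepared family with $\tau t$ vertices. Let $L\subset[-M,M]$ be a balanced set of at most $\tau't$ unused elements, where $\tau'\ll\tau\ll\gamma$. Then the labeling of $\cA$ can be completed using exactly $L$ and a union of untouched tokens.
\end{lem}
\begin{proof}
We keep a list of elements still to be used, starting with $L$. Corresponding vertices of twins always get opposite labels, except for the centers in the two moves below.

Given two labels $x,x'$ of the same $\Omega_i$ in the list, put them on the centers of corresponding cherries. Label each of the two pairs of corresponding neighbors $z$ and $-z$, with a new $z$ for each pair. If $x'\neq-x$, add the negatives of the four resulting sums to the list. The list stays balanced.

Eventually the list consists of an even number of sums, with total zero and absolute values at most $2M$. Order them so that every partial sum has absolute value at most $2M$. If exactly two remain, append an untouched token.

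Let $s_1,\dots,s_4$ be the first four and let $\sigma$ be their total. Renumber them so that $-s_4\neq s_1,s_2$. Choose $z$ greedily for the forms $z$ and $\sigma-z$, which give a single token if $\sigma=0$. Apply Lemma \ref{triples} to $(s_1,s_2,s_3)$ and $(-s_4,z,\sigma-z)$. Use the first labeling on three cherries, and the negative of the second on their twins. Apart from whole tokens, this uses
\[
s_1,\ s_2,\ s_3,\ s_4,\ -z,\ z-\sigma .
\]
Replace $s_1,\dots,s_4$ in the list by $z,\sigma-z$, or by nothing if $\sigma=0$. After $O(|L|)$ moves the list is empty. Label the remaining vertices greedily, with opposite labels on twins.
\end{proof}

\subsection{The proof of Theorem \ref{boxthm}}

Put $\lambda_j=0.97^j$. Let $p$ be least such that $D(1.01\lambda_p)\subset[-q,q]$; it is bounded by an absolute constant. Choose
\begin{multline*}
\eta\ll\rho\ll\delta\ll1/K\ll\gamma_0\ll\tau_1\ll\gamma_1\ll\dots\ll\tau_p\ll\gamma_p\\
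\ll\tau_*\ll\gamma_*\ll\tau_A\ll\tau_A'\ll\alpha\ll\tau_Q\ll1 .
\end{multline*}
Apply Lemma \ref{coloring} with the following colors:
\begin{itemize}
\item color $j$, for $0\leq j\leq p$, with density $\gamma_jf_i(x/\lambda_j)$;
\item the \emph{flexible} color, with density $\gamma_*$ on $[-100q,100q]$;
\item the \emph{auxiliary} color, with density $\alpha$ on $[-10^6q,10^6q]$;
\item the \emph{bulk} color, with the remaining density $\pi_i\geq f_i/2$.
\end{itemize}
Cut $F$ into pieces, with the roots and their neighbors in $Z$. Divide the twin pairs into families $\cP_1,\dots,\cP_p,\cP_*,\cA,\cA',\cQ,\cB$. They take proportions $\tau_1,\dots,\tau_p,\tau_*,\tau_A,\tau_A',\tau_Q,\beta$ of the vertices, where $\beta$ is what is left.

\medskip\noindent\emph{Step 1: the absorber.}
Prepare $\cA$ and $\cA'$ using auxiliary tokens. Let $R_i$ be the set of flexible tokens contained in $X_i$, and put
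\[
b_i=\Bigl\lfloor\Bigl(\tau_*+\sum_{j\geq1}\tau_j-\sum_{j\geq0}\gamma_j\lambda_j\Bigr)n_i/2\Bigr\rfloor .
\]
Apply Lemma \ref{absorber} to $\cA$ with the auxiliary color and $M=100q$, obtaining $T$. The set $\{-x: x\in T,\ -x\notin T\}$ is balanced. Use it up on $\cA'$ by Lemma \ref{symmetric}, with $M=10^4q$. Now every touched token is completely used or reserved.

\medskip\noindent\emph{Step 2: the bulk.}
Turn each untouched auxiliary token into two pins, on corresponding cherries of twins in $\cQ$. Give all free vertices of $\cQ$ the window $[-10^6q,10^6q]$. Let $\ell_i'$ be the expected usage of $\Omega_i$ by these tasks, pins excepted. It is an even function, supported in $[-t/30,t/30]$, with total variation $O(\tau_Q)$.

Let $\psi_i$ be the sum of $\ell_i'$ and the flexible and auxiliary densities. Up to a negligible error, the flexible and auxiliary elements consist of the pins, $b_i$ tokens, and as many elements as $\cA\cup\cA'$ uses. Hence $\psi_i$ has mass $\theta n_i+O(t/K)$, where
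\[
\theta=1-\beta-\sum_j\gamma_j\lambda_j=\Theta(\tau_Q).
\]
Let $\bar\psi_i$ be $\psi_i$ scaled to a probability density. It is even and bounded by $O(1/t)$.

We claim that some signed measure $\chi$ on $[-t,t]^2$, with density $O(1/t^2)$, has marginals $\bar\psi_0,\bar\psi_1,\bar\psi_2$. Start with the uniform distribution on $[-t/60,t/60]^2$, and correct one marginal at a time. Let $X$ have the desired law, let $X'$ have the present one, and let $U$ be uniform on $[-t/60,t/60]$, all independent. For the marginal of $u$, add the difference of the laws of
\[
\bigl(X,\ U-\tfrac12(X+X')\bigr)\quad\text{and}\quad\bigl(X',\ U-\tfrac12(X+X')\bigr).
\]
The second coordinates agree. The coordinate sums $U\pm\frac12(X-X')$ have the same law, because $X-X'$ is symmetric. So only the first marginal changes. The other two marginals are corrected in the same way, since $u$, $w$ and $-u-w$ play symmetric roles. This proves the claim.

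Let $\mu_j$ be the uniform distribution on $\lambda_j\Pi$, and put
\[
\nu=\mu_0-\sum_j\gamma_j\lambda_j\mu_j-\theta\chi .
\]
This is a nonnegative measure of mass $\beta$. Its $i$th marginal, multiplied by $n_i$, is $\pi_i-\ell_i'+O(\pi_i/K)$.

For each piece of $\cB$, choose $(u,w)$ according to $\nu/\beta$. Give its vertices in $V_1$ and $V_2$ the windows of radius $\rho t$ about $u$ and $w$, respectively. Condition on admissibility for the bulk color, which has probability $1-O(\delta)$. All the marginals above have bounded variation. Therefore the expected usage by $\cQ\cup\cB$ is at most
\[
(1+O(1/K))\pi_i+e_i,\qquad\text{where}\quad\sum_x e_i(x)=O(\rho t).
\]
So Lemma \ref{nibble} applies with $\eps=O(1/K)$. It labels all but $O(t/K)$ vertices of $\cQ\cup\cB$. Counting shows that only $O(t/K)$ pins and bulk elements remain unused.

\medskip\noindent\emph{Step 3: moving the remainder inwards.}
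Using color $0$, prepare $\cP_*$. Then greedily give small labels to $Z\setminus Y$ and to the pieces missed in Step 2. The sums needed lie in $D(0.7)$, where this color has density $\gamma_0$.

For $0\leq j\leq p$, let $L^j$ be the set of elements of the box which are unused after round $j$ below, excluding $T$, the tokens of the $R_i$, and the colors $j+1,\dots,p$. Round $0$ is what we have just done. We ensure that $|L^j|=O(\gamma_jt)$ and $L^j\subset D(1.01\lambda_j)$, as holds for $j=0$.

In round $j\geq1$, we use up $L^{j-1}$ on cherries of $\cP_j$. A label is put on a center. A sum $s$ is put on an edge whose ends get $z$ and $s-z$, with $z-s/2$ small. All other vertices of $\cP_j$ get small labels. Since $(a+t)/2a\leq2/3$ and $a/(a+t)\leq10/11$, all the new elements lie in $D(0.96\lambda_j)$. There color $j$ has density $\Omega(\gamma_j)$, so they can be chosen greedily from it. The set $L^j$ then consists of elements of color $j$, as required.

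\medskip\noindent\emph{Step 4: completion.}
Temporarily complete $\cA$ in any way allowed by Lemma \ref{absorber}. The unused elements are then $L^p$ and $b_i$ tokens from each $R_i$. Only the non-boundary vertices of $\cP_*$ are unlabeled. The cardinality hypotheses and \eqref{moment} now show that $L^p$ is balanced, because $\cP_*$ consists of twins with opposite boundary labels.

Undo the temporary completion. Apply Lemma \ref{symmetric} to $\cP_*$ and $L^p$, with the flexible color and $M=q$. By counting, it uses exactly $b_i$ tokens of $R_i$. Lemma \ref{absorber} completes the labeling.\qed

\section{Labeling extension lemmas}

Give a vertex with label $x$ the \emph{height} $2x$ if it lies in $V_1$, and $2x+1$ if it lies in $V_2$. An edge with sum $s$ then has \emph{midpoint} $s+\frac12$, the average of the heights of its ends. From now on heights are nonnegative integers, and midpoints are positive numbers in $\Z+\frac12$. If the non-root vertices are to use the heights $H$ and the edges the midpoints $M$, then \eqref{moment} reads
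\begin{equation}\label{hmoment}
\sum H+\tfrac12\sum_{y\in Y}\deg(y)h(y)=\sum M .
\end{equation}
When the cardinalities are correct, the two sides differ by an integer, which is unchanged by translation.

A \emph{block} is a properly labeled graph whose heights form an interval and whose midpoints are all those inside that interval. A block with heights $0,\dots,n-1$ yields an $\alpha$-labeling under the map
\begin{equation}\label{convert}
2x\mapsto x,\qquad 2x+1\mapsto n-1-x,
\end{equation}
which turns the midpoint $\mu$ into the difference $n-\frac12-\mu$.

\subsection{Fronts}

\begin{defn}\label{front}
Put $g(h)=\min\{1,(j+2t-h)_+/4t\}$. A set $H$ of heights and a set $M$ of midpoints form an \emph{$\eta$-front at $j$ of width $t$} if the following hold for every interval $I$.
\begin{enumerate}
\item $H$ contains all heights below $j-(2+\eta)t$ and none above $j+(2+\eta)t$. The set $M$ contains all midpoints below $j-\eta t$ and none above $j+\eta t$.
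\item For either parity, the number of $h\in H\cap I$ of that parity is $\sum g(h)\pm\eta t$.
\item For each $\mu\in M$, the number of even $h\in H\cap I$ with $2\mu-h\in H$ is $\sum g(h)g(2\mu-h)\pm\eta t$.
\end{enumerate}
The sums run over the heights $h\in I$ of the relevant parity, with $h\leq 2\mu$ in (3). The front is \emph{two-sided} if (3) holds for every midpoint $\mu$.
\end{defn}

Summation by parts gives
\begin{equation}\label{frontsum}
\sum_{h\in H}(j-h)-\sum_{\mu\in M}(j-\mu)=\frac j2-\frac23t^2+O(\eta t^2).
\end{equation}

Take a two-sided $\eta$-front at $j$ of width $t$, and an $\eta$-front at $j'\in[j+13t,j+39t]$ of width $(1\pm\eta)t$. After translation, the elements in the second but not in the first form an $O(\eta)$-box with $a=(j'-j)/4$. Indeed, a pair counted in Definition \ref{box}(3) meets at most one of the two zones in which the functions $g$ vary. At the lower zone we use inclusion--exclusion. Deleting $O(\eta t)$ elements preserves this conclusion.

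\begin{lem}\label{adjust}
Let $1/t\ll\eta\ll1$ and $j\geq 2t$. Suppose that $O(\eta t)$ heights within $2t$ of $j$ are prescribed to lie inside or outside $H$. Suppose that $O(\eta t)$ midpoints are prescribed for $M$, in agreement with their position relative to $j$ unless they lie within $O(\eta t)$ of $j$. Prescribe also the numbers of even and odd heights, each $j/2+O(\eta t)$, and the number of midpoints, $j+O(\eta t)$.

Then some two-sided $O(\eta)$-front meets these requirements. Moreover, the left side of \eqref{frontsum} can be given any value which is within $O(\eta t^2)$ of $j/2-2t^2/3$ and lies in the class modulo $1$ determined by the cardinalities.
\end{lem}
\begin{proof}
Put each $h$ in $H$ independently with probability $g(h)$, and let $M$ consist of the midpoints below $j$. With high probability this is a two-sided $t^{-1/4}$-front. Also, for every even $d$ with $0<|d|\leq t$, there are $\Omega(t)$ even $h\in H$ within $t/2$ of $j$ with $h+d\notin H$.

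Make $O(\eta t)$ changes to meet the prescriptions. If necessary, exchange two midpoints near $j$ at odd distance. The remaining discrepancy is even and $O(\eta t^2)$, so $O(\eta t)$ exchanges of $h$ for $h+d$ remove it.
\end{proof}

\subsection{Covering the largest differences}

A front of large width does not occur at height $0$, so we must construct a first one. For a labeled graph $G_0$, define
\[
T(j)=\sum_{uv\in E(G_0)}\Bigl(\tfrac12(j-h(u))_++\tfrac12(j-h(v))_+-\bigl(j-\tfrac12(h(u)+h(v))\bigr)_+\Bigr).
\]
Each edge contributes a tent between the heights of its ends. The tent has slope $\frac12$ up to the midpoint and slope $-\frac12$ after it.

\begin{lem}\label{opening}
Let $1/t_0\ll\eta\ll1$, and let $\ell\geq4$ be even. There are a properly labeled path $G_0$, and also a properly labeled union $G_0$ of $\ell$-cycles, each with an integer $j_0$ such that the following hold. Call the heights of $G_0$ above $j_0+2t_0$, and its midpoints above $j_0$, \emph{far}.
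\begin{enumerate}
\item The other elements of $G_0$ are $j_0$ heights and $j_0$ midpoints, and they form a two-sided $\eta$-front at $j_0$ of width $t_0$.
\item Put $t(j_0)=t_0$, and define $t(j)$ for $j\geq j_0+2t_0$ by $\frac23t(j)^2=\frac j2-T(j)$. Then $t(j)\geq t_0/2$, and $t(j')=(1\pm\eta)t(j)$ for $j\leq j'\leq j+50t(j)$ wherever both are defined. At most $\eta t(j)$ far elements lie below $j+50t(j)$.
\item In the path, one end has height within $2t_0$ of $j_0$. The other end has the greatest height, which is odd.
\end{enumerate}
\end{lem}
\begin{proof}
We first need large blocks made of $\ell$-cycles. Abrham and Kotzig \cite{AK96} showed that the union of two even cycles has an $\alpha$-labeling whenever its size is divisible by $4$. Adding the missing label as an isolated vertex turns $[\ell,\ell]$ into a block $B$ of order $2\ell+1$. By \eqref{hmoment}, the isolated vertex is in the middle.

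Let $B'$ be any block consisting of $\ell$-cycles and a central isolated vertex. Place $|V(B')|$ copies of $B$ side by side, and draw $B'$, dilated by $2\ell+1$, on their isolated vertices. Its edges supply exactly the midpoints between consecutive copies. So there are arbitrarily large blocks of this kind. This substitution is essentially that of Stanton and Zarnke \cite{SZ}.

In the path case take $\ell=4$. Choose $D$ sufficiently large in terms of $t_0$ and $\ell$. Choose blocks $B_1,B_2,\dots$ whose orders $L_k$ grow sufficiently fast, with $L_1$ much larger than $D$. In the cycle case take $2t_0$ blocks as above. In the path case take $2t_0+1$ paths, each with consecutive heights.

Place the blocks side by side on the heights $0,\dots,h_0-1$, with $B_1$ highest, and put $j_0=h_0+2t_0$. As in Lemma \ref{adjust}, choose a set $W$ of $2t_0$ heights in $[h_0,h_0+4t_0]$ which completes the heights of a front as in (1). The midpoints below $j_0$ still missing are the midpoint $b_k$ just above each $B_k$, and $b_k'=h_0+k-\frac12$ for $1\leq k\leq2t_0$. A vertex of height $h$ \emph{supplies} $b$ if we join it to a new vertex of height $2b-h$.

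In the cycle case, the isolated vertex of $B_k$ supplies $b_k$ and $b_k'$. Complete an $\ell$-cycle through it, using new vertices within $O(\ell)$ of the higher of its two new neighbors. Also put each height of $W$ on a new $\ell$-cycle, whose other vertices lie in $[h_0+D,h_0+D+O(t_0\ell)]$.

In the path case, the lower end of each $B_k$ supplies $b_k$. For $k\leq2t_0$, the upper end of $B_{k+1}$ supplies $b_k'$. The vertices created by $b_k$ and $b_k'$ have heights of opposite parity, and we join them. Continue the resulting path from the upper end of $B_1$ through all of $W$. Between consecutive vertices insert one or two new vertices, as parity requires, in $[h_0+D,h_0+D+O(t_0)]$.

The free choices can be made one at a time so that the labeling is proper. Properties (1) and (3) follow. There are $O(t_0\ell)$ far elements, all above $j_0+D/3$.

Between $j_0+2t_0$ and the first far element, \eqref{frontsum} gives
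\[
\tfrac j2-T(j)=\bigl(\tfrac23+o(1)\bigr)t_0^2+O(j-j_0),
\]
where $o(1)$ tends to zero as $t_0$ grows, and the slope is $\frac12$ or $1$. Beyond that point the slope is $O(t_0\ell)$ in absolute value.

For a lower bound, first ignore the edges joining two far vertices. The supplying edges, of which there are at least $4t_0$, have descending tents until $h_0+L_1/3$ at least, and never ascend after $j_0$. The $4t_0$ other edges leading to far vertices stop ascending before $h_0+D$. Hence these edges leave $j/2-T(j)$ with slope at least $\frac12$.

The ignored edges lie in a zone of length $O(t_0\ell)$ near $h_0+D$, or in zones of length $O(L_{k-1}+t_0+\ell)$ at distance $\Theta(L_k)$ from $h_0$, where $L_0=0$. By the choice of $D$ and the $L_k$, they contribute at most $(j-j_0)/4$ to $T(j)$. Thus
\[
\tfrac j2-T(j)\geq\bigl(\tfrac23-o(1)\bigr)t_0^2+\tfrac14(j-j_0).
\]
In particular, $t(j)=\Omega(\sqrt D)$ once $j\geq j_0+D/4$. Since $\sqrt D$ is much larger than $t_0\ell/\eta$, property (2) follows.
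\end{proof}

\subsection{Extending the labeling to a prescribed front}

\begin{thm}\label{half}
Let $1/N\ll\eta\ll1$, and put $t=\sqrt{3N}/2$. Let $G$ be a bipartite graph of order $N$, with a given bipartition. Suppose that its components are cycles and $k\leq\eta\sqrt N$ paths, each path having at least two edges. Let $(H,M)$ be an $\eta$-front at $N$ of width $t$.

Take the ends of the paths as roots. Suppose that they have distinct heights of the correct parities, outside $H$ and within $t$ of $N$. Suppose that $H$ has the correct numbers of even and odd heights for the other vertices, that $|M|=|E(G)|$, and that \eqref{hmoment} holds. Then the labeling extends so as to use exactly $H$ and $M$.
\end{thm}
\begin{proof}
Choose $\eta\ll\eta_1\ll1$ and a sufficiently large constant $t_0$. We use Lemma \ref{opening} with $\eta_1$ in place of $\eta$. Let $j^*$ be the greatest height of the path it provides.

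\medskip\noindent\emph{Ordering the vertices.}
We dismantle $G$ and list its vertices in the reverse order of removal. A \emph{step} removes the two ends of what remains of a path, or its last vertex; the first step in a cycle removes one vertex. Put the components in a queue, with the paths in increasing order of length.

If the paths contain at least $N/2$ vertices, put the cycles first. Otherwise put the paths first and a longest cycle last. A round which starts with $j$ vertices left makes one step in each unfinished path. It then makes $\lceil\eta_1\sqrt j\rceil$ further steps, each in the first unfinished component.

There are at most $2\sqrt N/\eta_1+1$ rounds. So a path loses at most $N/(4k)$ vertices while waiting behind another component. Suppose that $k'$ paths are waiting at the start of a round. In the first case they are the $k'$ longest, whence
\[
j\geq k'\Bigl(\frac N{2k}-\frac N{4k}\Bigr)=\frac{k'N}{4k}.
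\]
In the second case $j\geq N/2$ whenever $k'>0$. In both cases $k'\leq4\eta\sqrt j$, so a round removes $O(\eta_1\sqrt j)$ vertices. Adjacent vertices are removed in the same round or in consecutive rounds. The ends of the paths are removed first.

Suppose that the last component of the queue has at least $j^*+5$ vertices; this always holds in the first case. Stop when only a subpath of it with $j^*+1$ vertices remains. By choosing the last removal suitably, we may assume that this subpath has an end $y\in V_2$. Let $G_0$ be its initial segment from $y$, labeled as in Lemma \ref{opening}, with $h(y)=j^*$. Let $y'$ be the other end of $G_0$. List the rest of the subpath first, moving away from $y'$.

Otherwise all cycles have bounded length, and some length $\ell$ occurs $\Omega(N)$ times. In this case we set aside, before dismantling, the $\ell$-cycles which form the graph $G_0$ of Lemma \ref{opening}.

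Now assign \emph{positions}. The far vertices of $G_0$ keep their heights as positions, and its other vertices occupy $0,\dots,j_0-1$, with $y'$ last if it is present. The listed vertices take the remaining positions in order. Beyond the far elements we have $T(j)=0$ and $t(j)=\sqrt{3j}/2$. Below them only one component is being dismantled at a time. It follows that an edge outside $G_0$ near position $j$ joins positions differing by $O(\eta_1t(j))$.

\medskip\noindent\emph{Cutting into boxes.}
By Lemma \ref{opening}(2), we can choose integers $j_0<j_1<\dots<j_p=N$ with
\[
13t(j_{i-1})\leq j_i-j_{i-1}\leq39t(j_{i-1}).
\]
If $y$ is present, we also keep each $j_i$ at distance at least $t(j_i)$ from $h(y)$.

For $0<i<p$, consider the $O(\eta_1t(j_i))$ edges outside $G_0$ that cross position $j_i$. Make their ends in $V_1$ into roots, with unused even heights within $t(j_i)$ of $j_i$. The vertices $y,y'$ and the ends of the paths are also roots. No edge outside $G_0$ joins two roots.

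Let $F_i$ be formed by the edges at those non-root vertices of $G-G_0$ whose positions lie in $[j_{i-1},j_i)$. The graphs $G_0,F_1,\dots,F_p$ partition the edges of $G$.

Let $(H_0,M_0)$ be the front of Lemma \ref{opening}(1). Let $(H_p,M_p)$ be $(H,M)$ with the heights of the ends added. For $0<i<p$, we choose a two-sided front $(H_i,M_i)$ at $j=j_i$ of width $t(j)$. It is to contain the elements of $G_0$ below $j$, none of those above $j$, and the roots introduced at $j_1,\dots,j_i$. Its other elements are intended for $F_1\cup\dots\cup F_i$.

The cardinalities required for this are $j/2+O(\eta_1t(j))$ for each parity, and $j+O(\eta_1t(j))$ for the midpoints. Indeed, the vertices of $G-G_0$ before $j$ induce even cycles and $O(\eta_1t(j))$ paths, and only $O(\eta_1t(j))$ far elements lie below $j$.

Write equation \eqref{hmoment} for $F_1\cup\dots\cup F_i$ with origin $j$, and add the definition of $T(j)$. Every vertex which occurs is then counted with degree two, except possibly the roots introduced at $j$. So the equation takes the form
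\[
\sum_{h\in H_i}(j-h)-\sum_{\mu\in M_i}(j-\mu)=T(j)+O(\eta_1t(j)^2),
\]
where the error term is a number determined by those roots. Since $T(j)=j/2-2t(j)^2/3$, Lemma \ref{adjust} provides an $O(\eta_1)$-front satisfying this equation exactly. For $i=p$, the cardinality conditions and the equation hold by hypothesis.

Take the difference of two consecutive fronts, and delete the roots and the elements of $G_0$. The result is an $O(\eta_1)$-box. By subtraction, it has the cardinalities required for $F_i$ and satisfies \eqref{moment}. The roots of $F_i$ lie in its range $D(1.01)$. Theorem \ref{boxthm} labels each $F_i$, and together with $G_0$ these labelings prove the theorem.
\end{proof}

\section{Constructing $\alpha$-labelings and graceful labelings of $[L\mid m]$}

The conditions in Theorems \ref{mainGL} and \ref{mainAL} are necessary by Rosa's result, since a bipartite $[L\mid0]$ has odd order. Let $\Gamma=[L\mid m]$ have order $n$, and let $\eta'$ be much smaller than the constant $\eta$ of Theorem \ref{half}.

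For an $\alpha$-labeling we work inwards from both ends of the range of heights.

\begin{proof}[Proof of Theorem \ref{mainAL}]
We construct a block with heights $0,\dots,n-1$. Choose the bipartition with $|V_1|=\lceil n/2\rceil$. Give the ends of the path heights $h,h'=n/2+O(1)$, of the correct parities, with $h+h'=n-1$. If $m=0$, this means $h=h'=(n-1)/2$, which is even by hypothesis. If $m\leq1$, set the path aside, together with its midpoint when $m=1$.

Divide the rest of $\Gamma$ into edge-disjoint graphs $G_1,G_2$ of order $n/2+O(1)$. This requires cutting at most one component, at one or two vertices, into two paths with at least two edges each. Give the cut vertices unused heights $n/2+O(1)$ of the correct parities.

By Lemma \ref{adjust}, choose a two-sided $O(\eta')$-front for $G_1$ satisfying the hypotheses of Theorem \ref{half} and avoiding the elements already used. The equation can be met because the width satisfies $2t^2/3=|V(G_1)|/2$.

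The remaining heights and midpoints, reflected by $h\mapsto n-1-h$, form an $O(\eta')$-front for $G_2$. They have the correct cardinalities. They also satisfy \eqref{hmoment}, by subtraction from
\[
\sum_{i=0}^{n-1}i-\frac{h+h'}2=\frac{(n-1)^2}2=\sum_{s=0}^{n-2}\Bigl(s+\frac12\Bigr).
\]
Apply Theorem \ref{half} to both graphs, and then apply \eqref{convert}.
\end{proof}

For a graceful labeling we use a single front, folded onto itself at the middle label. The odd cycles are closed at the fold.

\begin{proof}[Proof of Theorem \ref{mainGL}]
Take $C$ so large that $\omega+1\leq\eta'\sqrt n$ and $n$ is large. Delete one edge from each odd cycle, and delete the path if $m\leq1$. The resulting graph $G$ is bipartite, has order $N=n-O(1)$, and contains at most $\omega+1$ paths, each with at least two edges. Fix a bipartition.

Let $Q$ consist of the ends of the deleted edges and the ends of the path of $\Gamma$. Give its vertices distinct final labels $y(v)=n/2+O(\omega+1)$, so that the deleted edges have distinct differences. Let $d$ be the sum of these differences.

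Call each other member $y$ of $\{0,\dots,n-1\}$ \emph{low} with probability $g(2y)$, and \emph{high} otherwise, independently. Here $g$ is as in Definition \ref{front}, with $j=n$ and $t=\sqrt{3N}/2$. In accordance with \eqref{convert}, a low $y$ has height $2y$ and a high $y$ has height $2n-1-2y$. The roots of $G$ get their heights by the same rule, according to their parts. Let $H$ be the set of heights of the low and high numbers. Let $M$ consist of the midpoints $n-\frac12-i$, where $i\in\{1,\dots,n-1\}$ is not the difference of a deleted edge.

With high probability, $(H,M)$ is an $O(\eta')$-front at $N$. For condition (3), note that a midpoint in $M$ corresponds to a nonzero difference, so the two heights involved come from different numbers $y$. Also, for every $0<|i|\leq t/2$, there are $\Omega(t)$ low numbers $y$ near $n/2$ for which $y+i$ is high. Make $O(\eta't)$ changes so that the cardinalities are correct.

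Equation \eqref{hmoment} is equivalent to
\begin{equation}\label{fold}
2\sum_{y\text{ high}}y-2\sum_{y\text{ low}}y+\sum_{v\text{ root}}\pm y(v)+d=\binom n2,
\end{equation}
where the sign is positive for roots in $V_2$. By \eqref{frontsum}, it holds up to $O(\eta't^2)$. Exchanging a low $y$ with a high $y+i$ changes the left side by $-4i$. So $O(\eta't)$ exchanges give equality, provided that \eqref{fold} holds modulo $4$.

Modulo $4$, the left side equals
\[
2\binom n2-2\sum_{v\in Q}y(v)+\sum_{v\text{ root}}\pm y(v)+d,
\]
which depends only on the labels of $Q$. When choosing those labels, deal last with an end of the path of $\Gamma$, placing it well above the others. If $m\geq1$, each increase of its label by one changes the expression by the same odd number, so every residue can be reached. If $m=0$, each increase changes it by $2$. In that case the expression is even, and so is $\binom n2$ by hypothesis.

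Thus \eqref{fold} can be arranged. Theorem \ref{half} now labels $G$, and \eqref{convert} gives a graceful labeling of $\Gamma$.
\end{proof}

\section{New results on the Oberwolfach problem}

We now work in the cyclic setting, and allow some edges to be \emph{marked}. A marked edge whose ends differ by $d$ uses the length $\pm(d+n)$. Modulo $2n$ there is no restriction on the number of odd cycles.

\begin{thm}\label{cyclic}
Let $\Gamma=[L\mid m]$ have sufficiently large order $n$. Suppose that $r\leq2\sqrt n$ of its cycles have one marked edge each. One of these cycles may have length two. Then $\Gamma$ has a proper cyclic labeling if and only if $m\geq1$ or $rn\equiv\lfloor n/2\rfloor\pmod2$.
\end{thm}
\begin{proof}
If the ends of the path have values $x,x'$, then the number of edges of odd length is congruent to $x+x'+rn$ modulo $2$. A proper labeling uses all $\lfloor n/2\rfloor$ odd lengths. So we need
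\begin{equation}\label{parity}
x+x'+rn\equiv\lfloor n/2\rfloor\pmod2,
\end{equation}
which proves necessity.

For sufficiency, label the $2$-cycle, if there is one, with $0$ and $1$. Label the ends of the path properly so that \eqref{parity} holds. Choose
\[
1/n\ll\eta\ll\delta\ll1/K\ll\gamma_0\ll\tau_*\ll\gamma_*\ll\tau_A\ll\alpha\ll\tau_Q\ll1 .
\]
Apply Lemma \ref{coloring} with color $0$, a flexible color, an auxiliary color and a bulk color. Their densities are $\gamma_0$, $\gamma_*$, $\alpha$ and $\pi=1-\gamma_0-\gamma_*-\alpha$. Cut $\Gamma$ into pieces, with the labeled vertices and the ends of marked edges in $Z$. Divide the pieces into families $\cP_*,\cA,\cQ,\cB$, the first three having $\tau_*n$, $\tau_An$ and $\tau_Qn$ vertices.

\medskip\noindent\emph{The absorber.}
We build it in $\cA$ by greedy choices from the auxiliary color. Switchers, chains and hubs now act on single elements. A cherry may be a triangle, in which case the edge between its two neighbors also needs a length.

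Let $d,d'\in\{1,\dots,n-1\}$ be distinct lengths of the same parity, and put $e=(d'-d)/2$. Choose $u$ so that $u$ and $e-u$ are untouched lengths. Take three cherries, and put
\[
(a_1,a_2,a_3)=(z,\ z+2e,\ z+2u),\qquad(y_1,y_2,y_3)=(z-d,\ z+e+u,\ z+u).
\]
Give the neighbors in the $i$th cherry the values $y_i$ and $z'-a_{i+2}$, with indices modulo $3$.

If the centers are $a_i$, the edges to the $y_i$ have lengths $d,e-u,u$. If the centers are $a_{i+1}$, they have lengths $d',e-u,u$. In both cases the edges to the other neighbors have the lengths $z'-2z-c$ with $c=2e,\ 2u,\ 2e+2u$. The closing edges of triangles have the lengths $z'-2z-c$ with $c=2u-d,\ e+u,\ 2e+u$.

None of $d,d',e,2e$ is divisible by $n$. Hence, for all but $O(1)$ values of $u$, the six points $a_i,y_i$ are distinct, and so are the six values of $c$. So $u$, $z$ and $z'$ can be chosen greedily in turn, and we obtain a switcher for $d$ and $d'$.

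For a hub on points $x_1,\dots,x_k$, take one cherry whose neighbors have values of opposite parity. Each choice $x_j$ for the center uses one even and one odd length. Put a chain on the $k$ even lengths and another on the $k$ odd ones. For $k=2$, this hub is a switcher for two points.

For a hub on lengths $d_1,\dots,d_k\in\{1,\dots,n-1\}$ of the same parity, give the neighbors in a cherry values $z$ and $z'$. The center will receive one of the values $z+d_j$. Put a chain on these $k$ points, and another on the $k$ lengths $z+d_j-z'$, which have the same parity.

Put $b=\lfloor(\tau_*-\gamma_0)n\rfloor$ and $b'=\lfloor\tau_*n/1000\rfloor$. As in Lemma \ref{absorber}, combine hubs according to Lemma \ref{template}. Do this separately for the unused flexible points, odd lengths and even lengths, and label the rest of $\cA$ greedily. The labeling of $\cA$ can then be completed whenever exactly $b$, $b'$ and $b-b'$ flexible elements of these three kinds have been used elsewhere.

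\medskip\noindent\emph{The bulk.}
Make every untouched auxiliary element a pin in $\cQ$. The pins, together with the elements used by a completion of $\cA$, account for $(\gamma_*+\alpha)n-b+o(n)$ points and as many lengths. Hence $\cQ\cup\cB$ has $\pi n+O(n/K)$ unpinned vertices, and $\pi n+O(n/K)$ unpinned edges.

Each of these takes a uniformly distributed value under the plan. So every element has expected usage $\pi+O(1/K)$, and Lemma \ref{nibble} applies with $\eps=O(1/K)$. Label $Z$ and the pieces it misses greedily from color $0$.

\medskip\noindent\emph{Completion.}
Only $O(\gamma_0n)$ elements are now neither used, reserved nor flexible. Use each of them on a cherry of $\cP_*$, taking all other elements greedily from the flexible color. Set aside the centers of $b'$ further cherries, and give even values to all other unlabeled vertices of $\cP_*$.

So far $O(\gamma_0n)$ odd flexible lengths have been used outside $\cA$. Each remaining center contributes zero or two more, according to the parity we give it.

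To determine the parity of the total, say $b''$, count the edges of odd length with $\cA$ completed in any of its allowed ways. Counting repetitions, there are $\lfloor n/2\rfloor-b'+b''$ of them. By \eqref{parity}, $b''\equiv b'\pmod2$. We can therefore choose the parities of the centers so that $b''=b'$. By counting, exactly $b$ flexible points and $b-b'$ even flexible lengths have then been used. The absorber completes the labeling.
\end{proof}

A \emph{$2$-starter} is a $2$-regular graph $\Sigma$ on $\Z_{2n}\cup\{\infty\}$ with $\Sigma+n=\Sigma$, whose edges have every nonzero difference. By \cite{BR}, $OP(F)$ has a $1$-rotational solution over $\Z_{2n}$ if and only if $F$ is isomorphic to a $2$-starter. Translation by $n$ reflects the cycle through $\infty$, which has odd length. It either rotates each other cycle by a half-turn or exchanges it with another.

\begin{proof}[Proof of Theorem \ref{mainOP}]
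Suppose that $F$ is single-flip, and remove one cycle of length $\ell_\infty$. Pair up as many of the other cycles as possible by length. Form $\Gamma$ by taking one cycle from each pair, a cycle of length $\ell$ with a marked edge for each unpaired $2\ell$-cycle, and a path with $m=(\ell_\infty-3)/2$ edges.

Then $\Gamma$ has order $n$. Its marked cycles have distinct lengths, so there are at most $2\sqrt n$ of them, and their number is congruent to $r$ modulo $2$. Theorem \ref{cyclic} gives a proper labeling $x$ under the stated condition.

Replace each unmarked edge $uv$ by $\{x(u),x(v)\}$ and its translate by $n$. Replace each marked edge by $\{x(u),x(v)+n\}$ and its translate by $n$. If $u_0$ and $u_m$ are the ends of the path, add the edges
\[
\{\infty,x(u_0)\},\qquad\{\infty,x(u_0)+n\},\qquad\{x(u_m),x(u_m)+n\}.
\]
The result is a $2$-starter isomorphic to $F$.

Conversely, the graph underlying a $2$-starter is single-flip, and its cycle through $\infty$ has length $\ell_\infty$. Taking the quotient by $\{0,n\}$ reverses the construction above, with one marked edge for each rotated cycle. The number of rotated cycles is congruent to $r$ modulo $2$. If $\ell_\infty=3$, then $m=0$, and \eqref{parity} gives the stated congruence.
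\end{proof}

\begin{proof}[Proof of Theorem \ref{mainOP2}]
For the first part, let $F$ have order $n+1$. Removing a vertex leaves a zillion graph with $m\geq1$. Label it by Theorem \ref{cyclic}, with no marked edges, and reduce the values modulo $n$. Every point occurs once, and every nonzero difference occurs twice. Join the ends of the path to $\infty$. The $n$ translates of this graph solve $OP(2,F)$.

For the second part, we use the following fact from \cite[Section 2.2]{BDT}. A $2$-starter yields a regular solution to $OP^+$ when its cycle through $\infty$ is shortened by one, and a $2$-pyramidal solution to $OP^-$ when that cycle is lengthened by one. So lengthen an even cycle of $F$ by one, or shorten an even cycle of length at least $6$ by one. The resulting graph is single-flip with $\ell_\infty\geq5$, and Theorem \ref{mainOP} applies.
\end{proof}

\section{Conclusion}

For graphs of maximum degree two, the obstructions of Rosa and Kotzig describe gracefulness up to a constant factor in Kotzig's bound. For large bipartite zillion graphs, parity alone decides the existence of an $\alpha$-labeling. Likewise, the known necessary conditions for a $1$-rotational solution to the Oberwolfach problem over the cyclic group are sufficient for all large orders.

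Three questions remain. The first is the least $c$ such that order $(c+o(1))\omega^2$ suffices in Theorem \ref{mainGL} as $\omega$ grows; Kotzig's bound gives $c\geq1$. The second is to list the finitely many exceptions in Theorems \ref{mainAL} and \ref{mainOP}. Our arguments say nothing about small orders, so they do not replace the explicit constructions of \cite{BDT,Tr24}. The third is to extend Theorem \ref{mainOP} to non-cyclic groups.

\begin{thebibliography}{99}
\bibitem{AK94} J. Abrham, A. Kotzig, All 2-regular graphs consisting of 4-cycles are graceful, \emph{Discrete Math.} 135 (1994).
\bibitem{AK96} J. Abrham, A. Kotzig, Graceful valuations of 2-regular graphs with two components, \emph{Discrete Math.} 150 (1996), 3--15.
\bibitem{AAGH} A. Adamaszek, P. Allen, C. Grosu, J. Hladk\'y, Almost all trees are almost graceful, \emph{Random Structures Algorithms} 56 (2020).
\bibitem{BR} M. Buratti, G. Rinaldi, 1-rotational $k$-factorizations of the complete graph and new solutions to the Oberwolfach problem, \emph{J. Combin. Des.} 16 (2008).
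\bibitem{BT} M. Buratti, T. Traetta, 2-starters, graceful labelings, and a doubling construction for the Oberwolfach problem, \emph{J. Combin. Des.} 20 (2012).
\bibitem{BDT} A. C. Burgess, P. Danziger, T. Traetta, On the Oberwolfach problem for single-flip 2-factors via graceful labelings, \emph{J. Combin. Theory Ser. A} 189 (2022), 105611; arXiv:2010.07231, whose numbering we follow.
\bibitem{Es} K. Eshghi, Extension of $\alpha$-labelings of quadratic graphs, \emph{Int. J. Math. Math. Sci.} 2004:11, 571--578.
\bibitem{Ga} J. A. Gallian, A dynamic survey of graph labeling, \emph{Electron. J. Combin.}, DS6.
\bibitem{GJKKO} S. Glock, F. Joos, J. Kim, D. K\"uhn, D. Osthus, Resolution of the Oberwolfach problem, \emph{J. Eur. Math. Soc.} 23 (2021).
\bibitem{Ka} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996).
\bibitem{KS} P. Keevash, K. Staden, The generalised Oberwolfach problem, \emph{J. Combin. Theory Ser. B} 152 (2022).
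\bibitem{Ko} A. Kotzig, Recent results and open problems in graceful graphs, \emph{Congr. Numer.} 44 (1984).
\bibitem{LPW} S. Letzter, A. Pokrovskiy, E. Williams, On the gracesize of trees, arXiv:2511.11331.
\bibitem{Mo} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019).
\bibitem{Mu} A. M\"uyesser, Cycle type in Hall--Paige: a proof of the Friedlander--Gordon--Tannenbaum conjecture, arXiv:2303.16157.
\bibitem{MP} A. M\"uyesser, A. Pokrovskiy, A random Hall--Paige conjecture, arXiv:2204.09666.
\bibitem{MP2} A. M\"uyesser, A. Pokrovskiy, On the Graham--Sloane harmonious labelling conjecture, arXiv:2509.05280.
\bibitem{Ro} A. Rosa, On certain valuations of the vertices of a graph, in \emph{Theory of Graphs (Rome, 1966)}, 349--355.
\bibitem{SDTBD} F. Salassa, G. Dragotto, T. Traetta, M. Buratti, F. Della Croce, Merging combinatorial design and optimization: the Oberwolfach problem, arXiv:1903.12112.
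\bibitem{SZ} R. G. Stanton, C. R. Zarnke, Labelling of balanced trees, \emph{Congr. Numer.} 8 (1973), 479--495.
\bibitem{Tr13} T. Traetta, A complete solution to the two-table Oberwolfach problems, \emph{J. Combin. Theory Ser. A} 120 (2013).
\bibitem{Tr24} T. Traetta, A constructive solution to the Oberwolfach problem with a large cycle, arXiv:2306.12713.
\end{thebibliography}

\end{document}
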